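\documentclass[11pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbf p}
\newcommand{\hp}{\hat{\mathbf p}}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\avg}[1]{\langle #1\rangle_k}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title{Learning Conjectural Variations in Competitive Dynamic Pricing: A Short Proof via Two Batch Statistics}
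\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sellers who learn demand from small, possibly correlated price experiments, each fitting a linear model to her own sales and to the prices she can see. \citet{LW} proved that, under a stability condition on demand, the resulting prices converge to a conjectural variations (CV) equilibrium whose conjectures are the omitted-variable coefficients of the sellers' regressions. We give a short, self-contained proof of this theorem in its full generality. A seller's update depends on her sales through only two numbers: her average demand and her fitted own-price slope. Both can be read from one first-order expansion, whose residual is controlled by one variance computation. No concentration inequality is needed, and the intercept and cross-price coefficients never have to be analyzed. The proof also weakens the hypotheses: bounded variance replaces exponential moments, and the logarithm disappears from the growth condition on the batches.
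\end{abstract}

\section{Introduction}

Automated pricing allows many sellers in one market to experiment at the same time. When a seller cannot see a rival's price and their experiments move together, her regression credits her own price with part of the rival's effect on demand. She reprices using this biased estimate, her competitors do likewise, and it is natural to ask where the market ends up.

\citet{LW} answer this question for an algorithm they call Linear Demand Learning (LDL). Their main theorem allows nonlinear demand, any pattern of who observes whom, and a broad class of bounded experiments. It states that prices converge in expectation to a conjectural variations (CV) equilibrium, with conjectures determined by the covariances of the experiments. Their proof compares every fitted coefficient with a population counterpart on a suitably constructed good event, and handles the complement of that event with exponential tail bounds. This paper gives a shorter proof.

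Specifically, we use two observations. The first is that a least-squares plane passes through the sample means. As a result, the price that maximizes a seller's fitted revenue is exactly
\[
\frac12\left(\text{average own price}+\frac{\text{average demand}}{\text{fitted own-price sensitivity}}\right),
\]
however many rivals she observes. Average demand and the fitted slope are linear in her sales, so both can be computed from the same expansion of demand. The second observation is that prices are bounded. It is therefore enough to show that the error of a single update vanishes in probability, at no particular speed, and a variance bound does this.

In Section~\ref{sec:main}, we set out the model and state the theorem, under hypotheses implied by the original ones. In Section~\ref{sec:intuition}, we explain the argument and identify the parts of the original proof that it removes. In Section~\ref{sec:discussion}, we show that the remaining growth condition cannot be relaxed to a positive lower bound, and we obtain almost sure convergence from the same argument. The complete proof is in Appendix~\ref{app:proofs}. It uses no result of \citet{LW}.

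\subsection{Related Literature}

\textbf{Linear Demand Learning.} The closest work is \citet{LW}, to whom the model, the algorithm and the theorem are due. We keep their overall plan, which is to compare each update with a deterministic contraction. For a single seller, this plan goes back to \citet{BZ}. Our contribution is a more direct way of making the comparison. We know of no other proof of the theorem.

\textbf{Misspecified Learning under Competition.} \citet{CHK} study sellers who leave competitors out of their demand models, and \citet{HMP} show how correlated experiments can then raise prices. More recently, \citet{BFW} and \citet{WZ} analyze least-squares pricing based on the whole price history. Both papers express the regression through sample means and covariances, as we do, and the former assumes only martingale-difference shocks with bounded conditional variance. Their theorems concern linear demand and different dynamics, and do not cover the result proved here.

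\textbf{Classical Tools.} Each of our tools is standard. The computation of the slope is the omitted-variable formula of \citet{Theil}. Controlling the noise of a difference quotient through its second moment is familiar from \citet{KW}. The fact that a contraction tolerates vanishing errors is the stability principle of \citet{Ostrowski}; we include the short argument.

\section{Main Convergence Result}\label{sec:main}

\subsection{The Pricing Game}

The sellers are indexed by $[n]=\{1,\dots,n\}$. In period $t$, seller $i$ charges a price $p_i^t$ in $\cP_i=[p_i^l,p_i^h]\subset(0,\infty)$ and sells
\[
D_i^t=\lambda_i(\p^t)+\varepsilon_i^t .
\]
Here $\varepsilon_i^t$ is a random shock, and the mean demand $\lambda_i$ is twice continuously differentiable on $\cP=\prod_i\cP_i$. We write $\partial_j$ for $\partial/\partial p_j$ and $r_i(\p)=p_i\lambda_i(\p)$ for expected revenue.

\subsection{Feedback and Experimentation}

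\textbf{Feedback.} Besides her own price and sales, seller $i$ sees the prices of an arbitrary fixed set of rivals $\cS_i\subseteq[n]\setminus\{i\}$. Her regressors are indexed by $\cR_i=\{i\}\cup\cS_i$, and her unobserved rivals form the set $\cU_i=[n]\setminus\cR_i$.

\textbf{Experimentation.} Time is divided into consecutive batches $\cT_1,\cT_2,\dots$ of deterministic lengths $I_1,I_2,\dots$. Throughout batch $k$, seller $i$ perturbs a focal price $\hat p_i^k$:
\begin{equation}\label{eq:prices}
p_i^t=\hat p_i^k+\delta_i^kZ_i^t,\qquad t\in\cT_k .
\end{equation}
The magnitudes $\delta_i^k>0$ are deterministic, and $|Z_i^t|\le B_i$ for constants $B_i$. The variables $Z_i^t$ may be dependent across sellers and over time. Let $\mathcal F_t$ be the history of prices, sales and experiments through period $t$. We require of the shocks only that, for some $\sigma<\infty$ and all $i,t$,
\begin{equation}\label{eq:shocks}
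\E[\varepsilon_i^t\mid\mathcal F_{t-1},Z^t]=0,\qquad \E[(\varepsilon_i^t)^2]\le\sigma^2 .
\end{equation}

For series $X=(X^t)$ and $Y=(Y^t)$, the batch mean and batch covariance are
\[
\avg{X}=\frac1{I_k}\sum_{t\in\cT_k}X^t,\qquad
\Cov_k(X,Y)=\avg{XY}-\avg{X}\avg{Y}.
\]
We put $\widehat\Sigma_i^k=(\Cov_k(Z_r,Z_s))_{r,s\in\cR_i}$ and $\Cov_k(Z_{\cR_i},Y)=(\Cov_k(Z_r,Y))_{r\in\cR_i}$. For a vector indexed by $\cR_i$, the notation $[\,\cdot\,]_i$ selects the coordinate of seller $i$.

\subsection{CV Equilibrium}

A conjecture matrix is an $n\times n$ matrix $A$ with zero diagonal. Under $A$, seller $i$ acts as though a change in her price moves the price vector in the direction $v_i=e_i+\sum_{j\ne i}A_{ij}e_j$, where $e_j$ is the $j$th unit vector. Her price sensitivity and marginal revenue in this direction are
\[
\beta_i^{(A)}(\p)=-\partial_i\lambda_i(\p)-\sum_{j\ne i}A_{ij}\,\partial_j\lambda_i(\p),
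\qquad
M_i^{(A)}(\p)=\lambda_i(\p)-p_i\,\beta_i^{(A)}(\p).
\]

\begin{definition}
The price $p_i$ is a CV$(A)$ best reply at $\p\in\cP$ if $s=0$ maximizes $r_i(\p+sv_i)$ subject to $\p+sv_i\in\cP$. If this holds for all $i$, then $\p$ is a CV$(A)$ equilibrium.
\end{definition}

\begin{assumption}[First-order sufficiency for $A$]\label{as:foc}
Whenever $\p\in\cP$ and $M_i^{(A)}(\p)=0$, the price $p_i$ is a CV$(A)$ best reply at $\p$.
\end{assumption}

\subsection{The LDL Algorithm}

Let $\cP_i^k=[p_i^l+B_i\delta_i^k,\;p_i^h-B_i\delta_i^k]$, where $p_i^h-p_i^l>2B_i\delta_i^k$. Seller $i$ has a learning rate $u_i\in(0,1]$, a slope tolerance $\underline\beta_i\ge0$ and an initial price $\hat p_i^1\in\cP_i^1$. In batch $k$ she takes three steps.

\begin{enumerate}
\item \textbf{Experimentation.} She posts the prices \eqref{eq:prices}.
\item \textbf{Estimation.} Using the data of this batch, she computes the least-squares fit
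\[
D_i^t\approx\hat\alpha_i^{k+1}-\hat\beta_i^{k+1}p_i^t+\sum_{j\in\cS_i}\hat\theta_{ij}^{k+1}p_j^t .
\]
\item \textbf{Reoptimization.} She sets
\begin{equation}\label{eq:update}
\hat z_i^{k+1}=\frac{\hat\alpha_i^{k+1}+\sum_{j\in\cS_i}\hat\theta_{ij}^{k+1}\avg{p_j}}{2\hat\beta_i^{k+1}},
\qquad
\hat p_i^{k+1}=\proj_{\cP_i^{k+1}}\big((1-u_i)\hat p_i^k+u_i\hat z_i^{k+1}\big).
\end{equation}
\end{enumerate}
Two fallback rules can override the target $\hat z_i^{k+1}$. It equals $\hat p_i^k$ if the batch covariance matrix of her regressors is singular. Otherwise, it equals $p_i^h$ if $\hat\beta_i^{k+1}\le\underline\beta_i$. By construction $\hat p_i^k\in\cP_i^k$, so all focal and posted price vectors lie in $\cP$.

\subsection{Main Theorem}

\begin{assumption}\label{as:design}
\textup{(a)} For all $i\in[n]$ and $\ell\in\cU_i$,
\[
\widehat\Sigma_i^k\to\Sigma_i^\star,\qquad \Cov_k(Z_{\cR_i},Z_\ell)\to\mathbf c_{i\ell}^\star
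\qquad\text{in probability},
\]
where the limits are deterministic and $\Sigma_i^\star$ is positive definite.

\noindent\textup{(b)} Define $A_{ij}^\star=[(\Sigma_i^\star)^{-1}\mathbf c_{ij}^\star]_i$ for $j\in\cU_i$ and $A_{ij}^\star=0$ for $j\in\cR_i$. There is a constant $\beta_{\min}>\max_i\underline\beta_i$ such that $\beta_i^{(A^\star)}\ge\beta_{\min}$ on $\cP$ for all $i$.
\end{assumption}

From now on, $\beta_i$ and $M_i$ stand for $\beta_i^{(A^\star)}$ and $M_i^{(A^\star)}$. The population target $z$ and the population update $F:\cP\to\cP$ have coordinates
\begin{equation}\label{eq:population}
z_i(\p)=\frac12\left(p_i+\frac{\lambda_i(\p)}{\beta_i(\p)}\right),
\qquad
F_i(\p)=\proj_{\cP_i}\big((1-u_i)p_i+u_iz_i(\p)\big).
\end{equation}

\begin{assumption}\label{as:stable}
$\rho:=\sup_{\p\in\cP}\max_i\sum_j|\partial_jz_i(\p)|<1$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:foc} hold for $A^\star$, and let Assumptions~\ref{as:design} and~\ref{as:stable} hold. Suppose that all sellers run LDL and that, for all $i,j\in[n]$,
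\begin{equation}\label{eq:schedule}
\delta_i^k\to0,\qquad \delta_j^k/\delta_i^k\to1,\qquad \delta_i^k\sqrt{I_k}\to\infty .
\end{equation}
Then $F$ has a unique fixed point $\p^\star$, and
\[
\E\|\hp^k-\p^\star\|_\infty\to0\qquad\text{as }k\to\infty .
\]
If $\p^\star$ is interior, it is a CV$(A^\star)$ equilibrium. In general it satisfies the KKT conditions: $M_i(\p^\star)=0$ if $p_i^l<p_i^\star<p_i^h$, $M_i(\p^\star)\le0$ if $p_i^\star=p_i^l$, and $M_i(\p^\star)\ge0$ if $p_i^\star=p_i^h$.
\end{theorem}

\begin{remark}\label{rem:contains}
Theorem~\ref{thm:main} contains Theorem~1 of \citet{LW}, where $A^\star$ is written $A^{\mathcal G,\star}$. The algorithm and Assumptions~\ref{as:foc} and~\ref{as:stable} are the same, and each of our other hypotheses follows from theirs.
\begin{itemize}
\item Their shocks are i.i.d.\ over time, centered, of finite variance, and independent of the current experiments given the past. This gives \eqref{eq:shocks}.
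\item They require almost sure convergence in Assumption~\ref{as:design}(a), and $\underline\beta_i<\beta_{\min}/2$ in part~(b).
\item They require $\delta_i^k\downarrow0$, $\delta_j^k/\delta_i^k\to1$ and $\delta_i^k\sqrt{I_k}/\log(eI_k)\to\infty$. This gives \eqref{eq:schedule}.
\end{itemize}
The KKT conditions are the sense in which they interpret a boundary CV equilibrium (their Remark~2).
\end{remark}

\section{Proof Intuition and Comparison with the Original Argument}\label{sec:intuition}

Within a batch, sales are a constant plus $\delta_i^k\sum_j\partial_j\lambda_i(\hp^k)Z_j^t$ plus a residual. We apply two linear operations to this expansion. The batch mean returns approximately the constant, $\lambda_i(\hp^k)$. The second operation regresses on the observed experiments and keeps the coefficient of $Z_i$. It sends constants to $0$, sends $Z_i$ to $1$, and in the limit sends every other $Z_j$ to $A_{ij}^\star$, by the definition of $A^\star$. Hence it returns approximately $-\delta_i^k\beta_i(\hp^k)$. These are the two quantities that enter the population target \eqref{eq:population}. Three parts of the original proof then become unnecessary.

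\textbf{The other coefficients.} \citet{LW} introduce population versions of the intercept and of every slope, bound the error in each, and transfer these bounds to the target through its derivatives. They use the form \eqref{eq:population} of the target for the population map, in their Section~6. We use the same form for the \emph{sample} target, where it is also exact. The intercept and cross-price coefficients then cancel before any estimate is made.

\textbf{The good event.} The original proof has a separate lemma that constructs deterministic tolerances for the empirical projections. These are combined with noise thresholds into a good event, whose complement is controlled by a Chernoff bound and a union bound. In our proof the only estimate involving the shocks is the variance bound \eqref{eq:variance}.

\textbf{The recursion.} The original proof splits the expected error according to the good event, iterates the resulting inequality, and estimates a convolution sum. We apply bounded convergence to the one-step error and take a $\limsup$.

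\section{Discussion of Assumptions and Implications}\label{sec:discussion}

\textbf{The growth condition.} The noise in the fitted slope has order $1/(\delta_i^k\sqrt{I_k})$, and \eqref{eq:schedule} asks only that this tend to zero. Keeping it bounded is not enough, even for one seller with linear demand.

\begin{example}
Take $n=1$, $\cP=[1,3]$, $\lambda(p)=4-p$, $u=1$ and $\underline\beta=0$, so that $z\equiv2$ and $p^\star=2$. Let the shocks be independent fair signs, and let $Z^t=(-1)^t$, $B=1$, $I_k=4k^2$ and $\delta^k=1/(2k)$. All hypotheses of Theorem~\ref{thm:main} hold except that $\delta^k\sqrt{I_k}=1$. Since $\avg{Z}=0$ and $\avg{Z^2}=1$, the fitted sensitivity is
\[
\hat\beta^{k+1}=1-I_k^{-1/2}\sum_{t\in\cT_k}Z^t\varepsilon^t .
\]
By the central limit theorem, $\mathbb P(\hat\beta^{k+1}\le0)\to1-\Phi(1)$, where $\Phi$ is the standard normal distribution function. On this event $\hat p^{k+1}=3-\delta^{k+1}$. Thus $\liminf_k\E|\hat p^k-p^\star|\ge1-\Phi(1)>0$.
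\end{example}

\textbf{Almost sure convergence.} When the variance bounds are summable, the same proof works on almost every sample path.

\begin{corollary}\label{cor:as}
Suppose that \eqref{eq:schedule} holds, that Assumption~\ref{as:design} holds with almost sure convergence in part~\textup{(a)}, and that $\sum_k 1/\big((\delta_i^k)^2I_k\big)<\infty$ for all $i$. Then $\|\hp^{k+1}-F(\hp^k)\|_\infty\to0$ almost surely. If Assumption~\ref{as:stable} also holds, then $\hp^k\to\p^\star$ almost surely.
\end{corollary}

The series converges when $\delta_i^k=(\log(eI_k)/I_k)^{1/4}$ and $I_k\asymp b^k$ with $b>1$. The first assertion therefore recovers the tracking result of \citet[Theorem~3]{LW}, without its additional finite-batch probability bound on the design.

\section{Conclusion}

The convergence of LDL to a CV equilibrium follows from the consistency of two batch statistics and the contraction property of the population update. The argument needs only second moments of the shocks and places no condition on how quickly the experimental covariances settle. For the same reason it gives no rate, and for finite-sample guarantees we refer to \citet[Theorem~2]{LW}.

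\newpage
\appendix

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:as}}\label{app:proofs}

\textbf{Notation.} We write $o_P(1)$ for a sequence that tends to zero in probability as $k\to\infty$. This property is preserved by sums, by bounded factors, and by changes on events whose probability tends to zero. In particular, a quantity may be left undefined on such events. In Parts~I and~II we fix a seller $i$ and abbreviate $\delta=\delta_i^k$, $\hat\beta=\hat\beta_i^{k+1}$ and $g_j=\partial_j\lambda_i(\hp^k)$. The $g_j$ are bounded because $\cP$ is compact.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part I: the expansion.} Define $\xi^t$ for $t\in\cT_k$ by
\begin{equation}\label{eq:expansion}
D_i^t=\lambda_i(\hp^k)+\delta\Big(\sum_{j=1}^n g_jZ_j^t+\xi^t\Big).
\end{equation}
By the mean value theorem, there is a point $\mathbf q^t$ on the segment from $\hp^k$ to $\p^t$ such that
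\[
\xi^t=\frac{\varepsilon_i^t}{\delta}+\sum_{j=1}^n\Big(\frac{\delta_j^k}{\delta}\,\partial_j\lambda_i(\mathbf q^t)-\partial_j\lambda_i(\hp^k)\Big)Z_j^t .
\]
The sum tends to zero uniformly over $t\in\cT_k$ and over sample paths, by \eqref{eq:schedule}, the bounds on $Z$, and the uniform continuity of $\nabla\lambda_i$ on $\cP$. Now let $X$ be the constant $1$ or one of the series $Z_j$, so that $|X^t|\le B:=\max\{1,B_1,\dots,B_n\}$. By \eqref{eq:shocks}, the variables $X^t\varepsilon_i^t$ are pairwise orthogonal, and hence
\begin{equation}\label{eq:variance}
\E\big[\avg{X\varepsilon_i/\delta}^2\big]\le\frac{B^2\sigma^2}{\delta^2I_k}\to0 .
\end{equation}
Thus $\avg{X\xi}=o_P(1)$ for each such $X$, which gives
\begin{equation}\label{eq:residual}
\avg{\xi}=o_P(1),\qquad \Cov_k(Z_j,\xi)=o_P(1)\quad\text{for all }j .
\end{equation}

\textbf{Part II: the target.} By Assumption~\ref{as:design}(a), $\widehat\Sigma_i^k$ is invertible with probability tending to one, and its inverse tends to $(\Sigma_i^\star)^{-1}$ in probability. When it is invertible, let
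\[
L_k(Y)=\big[(\widehat\Sigma_i^k)^{-1}\Cov_k(Z_{\cR_i},Y)\big]_i ,
\]
the coefficient of $Z_i$ in the batch regression of $Y$ on a constant and $(Z_r)_{r\in\cR_i}$. The map $L_k$ is linear and vanishes on constants, and
\[
L_k(Z_i)=1,\qquad L_k(Z_j)=A_{ij}^\star+o_P(1)\quad(j\ne i),\qquad L_k(\xi)=o_P(1).
\]
Indeed, for $j\in\cS_i$ both $L_k(Z_j)$ and $A_{ij}^\star$ are zero, for $j\in\cU_i$ the claim is Assumption~\ref{as:design}, and the last claim follows from \eqref{eq:residual}.

By \eqref{eq:prices}, the seller's regressors are the $Z_r$, $r\in\cR_i$, shifted and rescaled. So her design is nonsingular whenever $\widehat\Sigma_i^k$ is, and then $L_k(D_i)=-\delta\hat\beta$. Applying $\avg{\cdot}$ and $L_k$ to \eqref{eq:expansion} yields
\begin{equation}\label{eq:two}
\avg{D_i}=\lambda_i(\hp^k)+o_P(1),\qquad
\hat\beta=-\sum_{j=1}^ng_jL_k(Z_j)-L_k(\xi)=\beta_i(\hp^k)+o_P(1).
\end{equation}
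Since $\beta_i\ge\beta_{\min}>\underline\beta_i$, with probability tending to one we have $\hat\beta>\max\{\underline\beta_i,\beta_{\min}/2\}$, and neither fallback rule applies. The fitted plane passes through the batch means, so the numerator in \eqref{eq:update} equals $\avg{D_i}+\hat\beta\avg{p_i}$. On this event, therefore,
\begin{equation}\label{eq:target}
\hat z_i^{k+1}=\frac12\left(\avg{p_i}+\frac{\avg{D_i}}{\hat\beta}\right)=z_i(\hp^k)+o_P(1).
\end{equation}
The last step uses \eqref{eq:two}, the bound $|\avg{p_i}-\hat p_i^k|\le B_i\delta$, and the facts that $\lambda_i$ is bounded and that $\hat\beta$ and $\beta_i(\hp^k)$ exceed $\beta_{\min}/2$.

\textbf{Part III: convergence.} Projection onto an interval is $1$-Lipschitz, and replacing $\cP_i$ by $\cP_i^{k+1}$ moves a projection by at most $B_i\delta_i^{k+1}$. Comparing \eqref{eq:update} with \eqref{eq:population} and using \eqref{eq:target},
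\begin{equation}\label{eq:onestep}
\eta_k:=\|\hp^{k+1}-F(\hp^k)\|_\infty
\le\max_i\big\{|\hat z_i^{k+1}-z_i(\hp^k)|+B_i\delta_i^{k+1}\big\}=o_P(1).
\end{equation}
As $\eta_k$ is at most the diameter of $\cP$, bounded convergence gives $\E\eta_k\to0$.

By Assumption~\ref{as:stable}, each $z_i$ is $\rho$-Lipschitz for $\|\cdot\|_\infty$ on the convex set $\cP$. Hence $F$ is a contraction with modulus $\gamma=\max_i(1-u_i+u_i\rho)<1$. It has a unique fixed point $\p^\star$, and
\begin{equation}\label{eq:recursion}
\|\hp^{k+1}-\p^\star\|_\infty\le\gamma\|\hp^k-\p^\star\|_\infty+\eta_k .
\end{equation}
Taking expectations shows that the finite number $x=\limsup_k\E\|\hp^k-\p^\star\|_\infty$ satisfies $x\le\gamma x$. So $x=0$.

\textbf{Part IV: the limit.} Since $z_i(\p)-p_i=M_i(\p)/(2\beta_i(\p))$, the fixed-point equation reads
\[
p_i^\star=\proj_{\cP_i}\Big(p_i^\star+\frac{u_i}{2\beta_i(\p^\star)}M_i(\p^\star)\Big).
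\]
The factor multiplying $M_i(\p^\star)$ is positive, so this is equivalent to the stated KKT conditions. If $\p^\star$ is interior, then $M_i(\p^\star)=0$ for all $i$, and Assumption~\ref{as:foc} makes $\p^\star$ a CV$(A^\star)$ equilibrium.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
The bounds in \eqref{eq:variance} are now summable in $k$. Hence $\sum_k\avg{X\varepsilon_i/\delta}^2$ is almost surely finite, and its terms tend to zero. Fix a sample path on which this happens for every $i$ and $X$, and on which the limits in Assumption~\ref{as:design}(a) hold. On this path, the derivation of \eqref{eq:residual}--\eqref{eq:onestep} is valid with ordinary limits in place of limits in probability. It uses neither Assumption~\ref{as:foc} nor Assumption~\ref{as:stable}. Thus $\eta_k\to0$ almost surely. Under Assumption~\ref{as:stable}, taking the $\limsup$ in \eqref{eq:recursion} along the path gives $\hp^k\to\p^\star$.
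\end{proof}

\end{document}
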